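\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\Pj}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}
\title[Green rings of finite tensor categories]{Green Rings of Finite Tensor Categories of Finite Representation Type}
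\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M20, 16G70, 19A22}
\keywords{Green ring, almost split sequence, finite tensor category, fusion ring, Dickson polynomial, bi-Frobenius algebra}

\begin{abstract}
Let $\C$ be a non-semisimple finite tensor category of finite representation type in characteristic zero, such as the module category of a Hopf algebra of finite representation type. Apart from one possible exception, in which the principal block has tree class $D_4$, we prove the following. Every almost split sequence is obtained by tensoring with that of the unit object. All non-simple blocks have the same Coxeter number $n$, and the $n$-th Dickson polynomial gives a relation in the Green ring. The stable Green ring is a fusion ring, so its complexification is a bi-Frobenius algebra and the Jacobson radical of the Green ring consists of combinations of projective objects. For Hopf algebras with the Chevalley property we obtain generators and relations. Examples show that $\C$ need not be Nakayama.
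\end{abstract}

\maketitle

\section{\bf Introduction}

Green rings of non-semisimple Hopf algebras have mostly been computed one family at a time. After the work on Taft algebras in \cite{CVZ,LZ}, Wang, Li and Zhang \cite{WLZ1} treated the pointed rank one Hopf algebras $H$ of nilpotent type. They proved that
\begin{equation}\label{old}
r(H)\cong G_0(H)[z]/\big((1+a-z)F_n(a,z)\big),
\end{equation}
where $F_n$ is a Dickson polynomial and $1+a-z$ is the class of the almost split sequence ending with the trivial module. They also showed that the Jacobson radical of $r(H)$ consists of combinations of projective modules and that the stable Green algebra is bi-Frobenius, and they asked whether the last property extends to other pointed Hopf algebras of finite representation type. The non-nilpotent type was treated in \cite{WLZ2}, and pointed tensor categories in \cite{HOYZ}. In all these cases the underlying algebra is Nakayama, and the computation starts from a list of its indecomposable modules. The Nakayama property is now known for integral tensor categories of finite representation type with the Chevalley property \cite{YLL,Yu}. For an arbitrary Hopf algebra of finite representation type, the closest result we know is conditional: the stable Green algebra is group-like provided that a certain bilinear form on it is non-degenerate \cite{WLZ3}.

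In this paper we consider an arbitrary non-semisimple finite tensor category $\C$ of finite representation type in characteristic zero. We assume nothing about its simple objects, and we need neither a fiber functor nor a pivotal structure. Let $0\to L\to E\to\one\to0$ be the almost split sequence ending with the unit object, and put $a=[L]$ and $z=[E]$. We call $\C$ \emph{exceptional} if its principal block has tree class $D_4$ and $\one$ is not a summand of $E\ot E^*$.

Our main result, Theorem \ref{main}, concerns every $\C$ that is not exceptional. It says that tensoring the above sequence with any non-projective indecomposable object gives an almost split sequence, up to a split summand. All non-simple blocks have the same Coxeter number $n$, the element $F_n(a,z)$ is a combination of projective objects, and $(1+a-z)F_n(a,z)=0$. Moreover, the stable Green ring is a fusion ring. Thus the question of \cite{WLZ1} has a positive answer for all non-exceptional $\C$, pointed or not. For a Hopf algebra, $n$ is the order of the scalar by which $S^2$ acts on the integrals. The theorem fails in characteristic $p$, already for the cyclic group of order $p^2$.

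One would like to say that $\C$ is always Nakayama, with a Green ring as in (\ref{old}). We show that this is false for tensor categories. Two questions remain open. We do not know whether exceptional categories exist, and we do not know whether every Hopf algebra of finite representation type is Nakayama. The paper is arranged as follows.

In Section 2, we relate almost split sequences to categorical dimensions in the pivotal case. This part adapts ideas of Auslander--Carlson and Benson--Carlson \cite{AC,BC}; see also \cite{GMS,EO2}.

In Section 3, we prove that non-projective indecomposable objects have non-zero dimension, outside the $D_4$ case. Assuming the contrary, we find an object $M$ and an element $e$ of positive dimension with $[M]e=0$. We then map the stable category to an auxiliary multitensor category, in which the dimension of $X$ can be read off from $M\ot X$. The construction rests on theorems of Kildetoft--Mackaay--Mazorchuk--Zimmermann \cite{KMMZ} and Benson--Etingof--Ostrik \cite{BEO}. Passing to a maximal quotient for this purpose is a known device for tilting modules; see \cite[Section 1]{Ne}.

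In Section 4, we remove the pivotal structure and prove the main theorem. We then extend (\ref{old}) to all non-semisimple Hopf algebras of finite representation type with the Chevalley property. In Section 5, we deduce the results on stable Green algebras and Jacobson radicals. Section 6 contains the examples.

Throughout, the ground field is $\mathbb C$. This loses nothing in characteristic zero: a finite tensor category over an algebraically closed field descends to an algebraically closed subfield that embeds in $\mathbb C$, and such field extensions do not change the indecomposable objects in finite type. The symbol $\C$ always denotes a non-semisimple finite tensor category of finite representation type. We write $r(\C)$ for its Green ring, $G_0(\C)$ for its Grothendieck ring, $\Pj\subset r(\C)$ for the span of the projective objects, and $r_{st}(\C)=r(\C)/\Pj$. We refer to \cite{EGNO} for tensor categories and to \cite{ARS} for almost split sequences.

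\section{\bf Almost split sequences and dimensions}

Let $\T$ be the stable category of $\C$, with suspension $\Sigma=\Omega^{-1}$. It is triangulated and rigid monoidal, and $\End_\T(\one)=\mathbb C$. For an indecomposable $X\in\T$, we write $\tau X\to E_X\to X\to\Sigma\tau X$ for the almost split triangle, and we call the indecomposable summands of $E_X$ the \emph{neighbours} of $X$. The multiplicity of $X$ as a summand of $W$ is denoted $[W:X]$. Let
\begin{equation}\label{ar}
0\to L\to E\to\one\to0
\end{equation}
be the almost split sequence in $\C$, and let $\xi:\one\to\Sigma L$ be its class. Put $a=[L]$ and $z=[E]$.

We have $L=\Omega^2D$, where $D$, the image of $\one$ under the Nakayama functor, is invertible \cite{EO1}. Hence $L$ is invertible in $\T$. Since $\Sigma\tau$ is a Serre functor,
$$\T(X,Y)\cong\T(\one,Y\ot X^*)\cong\T(Y\ot X^*,\Sigma L)^*\cong\T(Y,\Sigma L\ot X^{**})^*.$$
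Together with the same computation on the other side, this gives
\begin{equation}\label{tau}
\tau X\cong L\ot X^{**}\cong{}^{**}X\ot L\quad\text{in }\T.
\end{equation}

The Dickson polynomials are defined by $F_0=0$, $F_1=1$ and $F_{j+1}(y,z)=zF_j(y,z)-yF_{j-1}(y,z)$. They satisfy $F_j(y,1+y)=1+y+\cdots+y^{j-1}$. We use two standard facts.

\begin{enumerate}
\item[(R)] \cite{Ri,As} The stable Auslander--Reiten quiver of a non-simple block is $\mathbb Z\Delta/\langle\rho\tau^{-r}\rangle$. Here $\Delta$ is a Dynkin graph of type $A$, $D$ or $E$, called the \emph{tree class}, and $\rho$ is an automorphism with a fixed vertex. There are no multiple arrows. The vertices can be coloured with two colours so that arrows change the colour and $\tau$ preserves it.
\item[(K)] \cite[Section 6.5]{Ga} Let $\Gamma$ be a Dynkin graph with Coxeter number $h$, and let $\vartheta$ send each vertex of $\mathbb Z\Gamma$ to the sum of its immediate predecessors. For a vertex $x$, put $N_0=0$, $N_1=x$ and $N_{j+1}=\vartheta N_j-\tau N_{j-1}$. Then $N_j$ is non-zero with non-negative coefficients for $1\le j<h$, and $N_h=0$.
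\end{enumerate}
The \emph{Coxeter number of a block} is that of its tree class.

Suppose that $X$ is indecomposable and that $\xi\ot X$ is the connecting map of an almost split triangle. Then composition with $\xi\ot X$ has rank $[W:X]$ on $\T(W,X)$. Under adjunction this map becomes composition with $\xi$ on $\T(W\ot{}^*X,\one)$. Therefore
\begin{equation}\label{mult}
[W\ot{}^*X:\one]=[W:X]\quad\text{for all }W\in\T.
\end{equation}

For the rest of this section and in Section 3, we assume that $\C$ is \emph{pivotal}. Let $d(X)$ be the composite $\one\to X\ot X^*\to\one$. The function $d$ is multiplicative, is additive on exact sequences, and vanishes on projective objects. Put $q=d(L)=d(D)$.

\begin{lem}\label{dim}
Let $X\in\T$ be indecomposable.
\begin{enumerate}
\item $d(X^*)=\overline{d(X)}$. In particular $|q|=1$.
\item If $d(X)\neq0$, then tensoring (\ref{ar}) with $X$ on either side gives the almost split triangle ending with $X$. If $d(X)=0$, both triangles split.
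\end{enumerate}
\end{lem}

\begin{proof}
A map $g:W\to\one$ satisfies $\xi g\neq0$ exactly when it is a split epimorphism. By adjunction, $f:W\to X$ satisfies $(\xi\ot X)f\neq0$ exactly when $\Tr(fh)\neq0$ for some $h:X\to W$. Nilpotent endomorphisms have trace zero, since traces are additive on filtrations \cite[Proposition 4.7.5]{EGNO}. So the condition holds exactly when $d(X)\neq0$ and $f$ is a split epimorphism. As $L\ot X$ is indecomposable, this proves (2) for $\xi\ot X$. The same proof applies to $X\ot\xi$, with $d(X^*)$ in place of $d(X)$. It remains to prove (1).

Let $R$ be the finite set of indecomposables of non-zero dimension. For $Z,Z'\in R$, (\ref{mult}) and duality give
$$[Z\ot X:Z']=[Z\ot X\ot Z'^*:\one]=[Z'\ot X^*\ot Z^*:\one]=[Z'\ot X^*:Z].$$
Thus the integer matrix $N=([Z\ot X:Z'])$ and the non-zero vector $v=(d(Z))_{Z\in R}$ satisfy $Nv=d(X)v$ and $N^Tv=d(X^*)v$. Computing $\bar v^TNv$ in two ways gives (1).
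\end{proof}

An object of $\T$ is \emph{negligible} if all its indecomposable summands have dimension zero. Let $\I$ be the full subcategory of negligible objects. By Lemma \ref{dim}, it is defined by either of the conditions $\xi\ot X=0$ and $X\ot\xi=0$. So it is a two-sided ideal, and it is stable under duals and under $\tau$. For indecomposable $X$ we have
\begin{equation}\label{EX}
E\ot X\cong X\ot E\cong\begin{cases}E_X,&X\notin\I,\\ X\oplus\tau X,&X\in\I,\end{cases}
\qquad d(E_X)=(1+q)d(X).
\end{equation}

\section{\bf Negligible objects}

In this section we show that $\I=0$ except in one configuration. Let $\Delta$ be the tree class of the principal block. Delete the negligible vertices from $\Delta$, and let $\Gamma$ be the connected component containing the vertex of (a lift of) $\one$. Let $n$ be the Coxeter number of $\Gamma$. Consider
$$e=\sum_X\overline{d(X)}\,[X]\in\mathbb C\ot r_{st}(\C),$$
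where $X$ runs over the indecomposables of $\T$. Note that $d(e)>0$.

\begin{lem}\label{M}
There are objects $M_0,\dots,M_n$ of $\T$ with $[M_j]=F_j(a,z)$, and $M_j\neq0$ for $1\le j<n$. The object $M=M_n$ has the following properties.
\begin{enumerate}
\item $M$ is negligible, and each of its indecomposable summands has exactly two or exactly three non-negligible neighbours.
\item $M\ot Y\cong Y\ot M\cong\bigoplus_{i=0}^{n-1}\tau^iY$ for $Y\in\I$. In particular, $M=0$ if and only if $\I=0$.
\item $[M]e=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply (K) to the vertex $\one$ of $\mathbb Z\Gamma$, and regard the $N_j$ as elements of $r_{st}(\C)$. By (\ref{EX}), $zN_j=\vartheta N_j+B_j$, where $B_j$ is a sum of negligible neighbours of vertices of $\mathbb Z\Gamma$. Induction gives $F_j(a,z)=N_j+Y_j$, where the $Y_j$ lie in the span of $\I$ and satisfy
$$Y_0=Y_1=0,\qquad Y_{j+1}-Y_j=a(Y_j-Y_{j-1})+B_j.$$
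Hence $Y_j$ has non-negative coefficients for $j\le n$, which defines $M_j$.

Since $N_n=0$, every indecomposable summand $Y$ of $M$ is negligible and has a non-negligible neighbour. It has at least two because $d(E_Y)=0$, and at most three by (R). This proves (1). Part (2) holds because $z$ acts on $\I$ as $1+a$.

We have $ae=qe$, since $\overline{d(\tau^{-1}Y)}=q\,\overline{d(Y)}$. Only non-negligible objects occur in $e$, so the coefficient of $Y$ in $ze$ is
$$\sum_X\overline{d(X)}\,[E_X:Y]=\overline{d(E_{\tau^{-1}Y})}=(1+q)\,\overline{d(Y)}.$$
Thus $ze=(1+q)e$, and $[M]e=F_n(q,1+q)e=d(M)e=0$.
\end{proof}

\begin{lem}\label{three}
Suppose that an indecomposable summand $Y$ of $M$ has three non-negligible neighbours. Then $\Delta=D_4$, $q=-1$, $E\cong Y$ in $\T$, and the three neighbours of $Y$ are invertible in $\T$.
\end{lem}

\begin{proof}
The object $Y$ lies over the branch vertex of $\Delta$, and one arm has length one. Applying (\ref{EX}) to the vertex of that arm gives $q=-1$. Hence $d(E_Z)=0$ for all $Z$. Reading these equations along an arm from its end, we see that the vertices in even positions are negligible, and that those in odd positions are all negligible or all non-negligible. So every arm has odd length, $\Delta=D_{2m}$ for some $m$, and $\Gamma$ is a single vertex. Thus $n=2$ and $M=E$.

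Next, $Z\ot W\neq0$ for all non-zero $Z,W\in\T$. Indeed, the set of indecomposables $X$ with $Z\ot X=0$ is stable under $\tau^{\pm1}$ and under passing to neighbours. If $Z\ot W=0$, this set contains all summands of $W\ot W^*$, one of which lies in the principal block. It then contains $\one$, so $Z=0$.

Let $Q$ be the sum of all negligible indecomposables, and put $c(X)=\dim\T(Q,X)$. Choose $0\neq W\in\I$ with $c(W)$ minimal, and put $f(X)=c(X\ot W)/c(W)$. Then $f$ is additive on direct sums and invariant under $\tau$. We have $f(\one)=1$, and $f(X)\geq1$ for $X\neq0$. Moreover, $f(E_X)\le2f(X)$ for indecomposable $X$, and by (\ref{EX}) equality holds if $X\notin\I$.

In particular $f(E)=2$. An end vertex adjacent to $Y$ has value $f(Y)/2\ge1$. So $f(Y)=2$ and $E\cong Y$, and $\one$ is an end vertex adjacent to $Y$. Two neighbours of $Y$ are end vertices of value $1$, so the third has value at most $2$. Along the third arm $f$ is concave, hence non-increasing, and its end has value at most $1$. Therefore $f(X)=1$ for every $X$ lying over an end vertex.

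For such an $X$, the object $X\ot W$ again minimizes $c$, and $X^*$ also lies over an end vertex. Repeating the argument with $X\ot W$ in place of $W$ gives $f(X^*\ot X)=1$. Since $\one$ is a summand of $X^*\ot X$, we get $X^*\ot X\cong\one$, and likewise $X\ot X^*\cong\one$. The autoequivalence $X\ot-$ sends $\one$ to $X$. So every end vertex is adjacent to the branch vertex, and $\Delta=D_4$.
\end{proof}

For a Krull--Schmidt category $\mathcal N$ with finitely many indecomposables, let $\md\mathcal N$ be the category of linear functors from $\mathcal N^{op}$ to finite dimensional vector spaces. Write $h_Y$ for the functor represented by $Y$, and $S_Y$ for its simple top when $Y$ is indecomposable. The formulas
$$(X\cdot G)(Z)=G(X^*\ot Z),\qquad(G\cdot X)(Z)=G(Z\ot X^*)$$
define commuting exact actions of $\T$ on $\md\T$, and likewise on $\md\I$. We have $X\cdot h_Y=h_{X\ot Y}$, and the action of $X^*$ is adjoint on both sides to that of $X$. In $\md\T$, the dimension of $\Ext^1(S_Y,S_X)$ is $[E_Y:X]$.

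\begin{lem}\label{two}
Let $Y$ be a negligible indecomposable with exactly two non-negligible neighbours $X_1,X_2$. Then $E\cdot S_Y$ is a quotient of $h_Y$ in $\md\T$, and $M\cdot S_Y\cong S_Y\cdot M$.
\end{lem}

\begin{proof}
Let $G$ be either $E\cdot S_Y$ or $S_Y\cdot E$. The dual of (\ref{ar}) is almost split, so $E^*\cong\tau^{-1}E$ in $\T$. By (\ref{EX}), the composition factors of $G$ are therefore $S_Y,S_{X_1},S_{X_2},S_{\tau Y}$.

The functors $E^*\cdot S_{X_i}$ and $S_{X_i}\cdot E^*$ vanish on $\I$. By adjunction, $S_{X_i}$ occurs neither in the top nor in the socle of $G$. It follows that the top and the socle are simple. The map $E\to\one$ induces a surjection $G\to S_Y$, so the top is $S_Y$ and the socle is $S_{\tau Y}$.

The objects $X_1$ and $X_2$ have the same colour, so $\rad G/\soc G\cong S_{X_1}\oplus S_{X_2}$. As there are no multiple arrows, $\bar G=G/\soc G$ is the unique quotient of $h_Y$ with radical $S_{X_1}\oplus S_{X_2}$. The objects $Y$ and $\tau Y$ also have the same colour, so $\Ext^1(S_Y,S_{\tau Y})=0$. Hence restriction gives an injection
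$$\Ext^1(\bar G,S_{\tau Y})\hookrightarrow\Ext^1(S_{X_1},S_{\tau Y})\oplus\Ext^1(S_{X_2},S_{\tau Y})\cong\mathbb C^2.$$
The two coordinates of an extension record the action of the composites $\tau Y\to X_i\to Y$ on a generator. Their sum is zero, because $\tau Y\to E_Y\to Y$ is zero and the extension vanishes on any third neighbour of $Y$. So $\Ext^1(\bar G,S_{\tau Y})$ has dimension at most one, and $G$ is the unique non-split extension. Thus $E\cdot S_Y\cong S_Y\cdot E$.

We also have $L\cdot S_Y\cong S_{\tau Y}\cong S_Y\cdot L$. The two actions commute and $[M]=F_n(a,z)$, so the last claim follows from the Krull--Schmidt theorem.
\end{proof}

We now state the two external results that we need. In both, categories are Krull--Schmidt, with finite dimensional morphism spaces and finitely many indecomposables.

\begin{enumerate}
\item[(P)] \cite[Theorem 2]{KMMZ} Let $\mathcal U$ be a pivotal category with indecomposable unit. Let $\mathcal N\ne0$ be a $\mathcal U$-module category that is \emph{simple}, meaning that it has no proper non-zero stable ideal of morphisms. Suppose that $Z\in\mathcal U$ acts non-trivially and lies in the thick two-sided ideal generated by each non-zero object of $\mathcal U$. Then $Z\cdot G$ is projective for every $G\in\md\mathcal N$.
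\item[(B)] \cite[Theorem 1.2 and Section 2]{BEO} Let $\mathcal U$ be rigid monoidal, and let $\Q$ be a thick ideal such that $Z\ot f$ is split for every object $Z$ and morphism $f$ of $\Q$. Suppose that $\Q\ot f=0$ implies $f=0$ for morphisms $f$ of $\mathcal U$. Then $\md\Q$ is a multitensor category, and there is a monoidal functor $\Psi:\mathcal U\to\md\Q$ that identifies $\Q$ with the projective objects.
\end{enumerate}
In (B), the second hypothesis forces $\Q$ to be the whole ideal of splitting objects, as required in \cite{BEO}. Indeed, that ideal is a sum of minimal ideals with pairwise zero products \cite[Section 2.2]{BEO}.

Assume that $M\neq0$. Choose a two-sided tensor ideal of morphisms of $\T$ that is maximal among those not containing $\mathrm{id}_M$, and let $\T'$ be the quotient. Every non-zero tensor ideal of $\T'$ contains $\mathrm{id}_M$. Let $\Q$ be the image of $\I$ in $\T'$, and put $\A=\md\Q$. This is a full subcategory of $\md\I$, stable under both actions.

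Since (\ref{ar}) splits on $\I$, each $G\in\A$ gives an exact sequence
\begin{equation}\label{exact}
0\to L\cdot G\to E\cdot G\to G\to0.
\end{equation}
Hence $M_j\cdot G$ and $G\cdot M_j$ have the same composition factors as $\bigoplus_{i<j}L^i\cdot G$. In particular, $M\cdot-$ is exact and faithful. We also obtain:
\begin{enumerate}
\item[$(*)$] If $M\cdot S_Y$ is a quotient of $h_M$, then some $\tau^iY$ is a summand of $M$.
\end{enumerate}

\begin{prop}\label{env}
Suppose that $M\neq0$ and that every indecomposable summand of $M$ has exactly two non-negligible neighbours. Then $\T'$ and $\Q$ satisfy the hypotheses of {\rm(B)}.
\end{prop}

\begin{proof}
Let $K=\T'(-,\one)|_\Q\in\A$, so that $Z\cdot K=h_Z$ for $Z\in\Q$. Let $K_0$ be the top of $K$. We first show that $K=K_0$.

The category $\Q$ is a simple module category over $\T'\boxtimes\T'^{\,rev}$. By (P), $M\cdot K_0\cdot M$ is projective. By $(*)$ and Lemma \ref{two}, $M\cdot K_0\cong K_0\cdot M$. Hence $(M\ot M)\cdot K_0$ is projective, and so is its summand $M\cdot K_0$. Each $Z\in\Q$ is a summand of $Z\ot M$, so $Z\cdot K_0$ is projective too.

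For each simple summand $S_Y$ of $K_0$, the projective object $S_Y\cdot M$ has some $S_{\tau^iY}$ in its top. So $K$ is a quotient of a sum of objects $K_0\cdot M\cdot L^j$. Consequently $Z\cdot K_0=0$ implies $h_Z=Z\cdot K=0$. For indecomposable $Z\in\Q$, it follows that $Z\cdot K_0$ is a non-zero projective quotient of $h_Z$, and hence equals $h_Z$. Thus $M\cdot\rad K=0$, and $K=K_0$ is semisimple.

Subobjects $N\subseteq K$ correspond to ideals of $\Q$ that are stable under tensoring on the left (compare \cite{Co}). The ideal attached to $N$ consists of the subfunctors $Z\cdot N\subseteq h_Z$. The subobject attached to an ideal $\mathcal R$ consists of the maps $g:Z\to\one$ with $\Q\ot g\subseteq\mathcal R$. Every $\mathcal R$ is recovered from its subobject, because a map $Z'\to Z$ and its adjoint $Z^*\ot Z'\to\one$ are obtained from each other by left tensoring and composition. Distinct subobjects give distinct ideals, because $M\cdot-$ is faithful.

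Since $K$ is semisimple, $\Q$ is therefore a direct sum of minimal stable ideals. As indecomposables have local endomorphism rings, $\Q$ is a direct sum of simple left $\T'$-module categories. Applying (P) to each summand shows that $Z\cdot G$ is projective for all $Z\in\Q$ and $G\in\A$. Taking for $G$ the image and the cokernel of a morphism $f$ of $\Q$, we see that $Z\ot f$ is split.

Finally, the morphisms $f$ with $\Q\ot f=0$ form a tensor ideal of $\T'$. It does not contain $\mathrm{id}_M$, so it is zero.
\end{proof}

\begin{theo}\label{piv}
Let $\C$ be pivotal. Either every non-projective indecomposable object has non-zero dimension, or the following holds: the principal block has tree class $D_4$, $q=-1$, and in $\T$ the object $E$ is negligible and indecomposable with three invertible neighbours.
\end{theo}

\begin{proof}
By Lemmas \ref{M} and \ref{three}, it is enough to show that the hypotheses of Proposition \ref{env} are contradictory. Assume them. Then $\A$ is a multitensor category, with a monoidal functor $\Psi:\T\to\A$. We have $\Psi(X)\ot G\cong X\cdot G$, since both sides are right exact in $G$ and agree on projectives.

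The pivotal structure of $\T$ gives a natural isomorphism $\pi_G:G\to G^{**}$ on the projectives of $\A$. By exactness it extends to a monoidal natural isomorphism on $\A$. On $\Psi(X)$ it is the image of the pivotal structure of $X$, as one sees by tensoring with $\Psi(M)$. Put
$$w(G)=\Tr(\pi_G)\in\End_\A(\one).$$
Then $w$ is additive on exact sequences, and $w(\Psi X)=d(X)\,\mathrm{id}$. We claim that
\begin{equation}\label{top}
w(\tp(M\cdot V))=w(V)\quad\text{for every simple }V\in\A.
\end{equation}

If $w(V)=0$, then $w(L^i\cdot V)=0$ for all $i$, so both sides vanish.

Suppose that $w(V)\neq0$. Then some simple summand $S_Y$ of the unit of $\A$ is a summand of $V\ot V^*$. By $(*)$ and Lemma \ref{two}, $E\cdot S_Y$ has simple top, so (\ref{exact}) does not split for $G=S_Y$. Hence it does not split for $G=V\ot V^*$, nor for $G=V$. Put $U_j=M_j\cdot V$. We have shown that $U_1$ and $U_2$ have top $V$. Suppose that $U_{j-1}$ and $U_j$ have top $V$, where $2\le j<n$. By (\ref{exact}), the top of
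$$E\cdot U_j\cong U_{j+1}\oplus L\cdot U_{j-1}$$
is a summand of $V\oplus L\cdot V$. The top of $L\cdot U_{j-1}$ is $L\cdot V$, and $U_{j+1}\neq0$. So $U_{j+1}$ has top $V$. By induction $\tp(M\cdot V)\cong V$, which proves (\ref{top}).

The function $\lambda(X)=w(\tp\Psi X)$ is additive on direct sums, so it extends linearly to $\mathbb C\ot r_{st}(\C)$. The exact functor $M\cdot-$ takes projective values. Hence $\Psi(M\ot X)$ is the direct sum of the objects $M\cdot V$, where $V$ runs over the composition factors of $\Psi X$. By (\ref{top}),
$$\lambda(M\ot X)=w(\Psi X)=d(X)\,\mathrm{id}\quad\text{for all }X.$$
Therefore $\lambda([M]e)=d(e)\,\mathrm{id}\neq0$. This contradicts Lemma \ref{M}(3).
\end{proof}

\section{\bf The structure of Green rings}

We no longer assume that $\C$ is pivotal. By Radford's formula \cite[Theorem 7.19.1]{EGNO}, the fourth dual is conjugation by an invertible object. So the double dual functor $\Phi$ admits a monoidal isomorphism $\Phi^N\cong\mathrm{id}$ for some $N\ge1$. Like every monoidal isomorphism, this one is compatible with duals. Hence $\Phi$ defines an action of $\mathbb Z/N$ on $\C$. The equivariantization $\widetilde\C$ is a finite tensor category, and the equivariant structures $X\to X^{**}$ make it pivotal (compare \cite{Sh}).

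As an abelian category, $\widetilde\C$ is the module category of a skew group algebra. By \cite{RR}, it has finite representation type, and the forgetful functor $U:\widetilde\C\to\C$ has the following properties. It preserves and reflects projectivity, and it sends almost split sequences to direct sums of almost split sequences. For indecomposable $\widetilde X$, the summands of $U\widetilde X$ form one $\Phi$-orbit, and every indecomposable of $\C$ is such a summand. In particular, $U$ sends the sequence (\ref{ar}) of $\widetilde\C$ to that of $\C$.

\begin{defi}
The category $\C$ is \emph{exceptional} if its principal block has tree class $D_4$ and $\one$ is not a direct summand of $E\ot E^*$.
\end{defi}

\begin{theo}\label{main}
Let $\C$ be a non-semisimple finite tensor category of finite representation type that is not exceptional. Put $\delta=1+a-z\in r(\C)$.
\begin{enumerate}
\item For every non-projective indecomposable $X$, the tensor product of (\ref{ar}) with $X$, on either side, is the direct sum of the almost split sequence ending with $X$ and a split sequence.
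\item The stable Green ring $r_{st}(\C)$ is a fusion ring, with the non-projective indecomposables as basis and duality as involution.
\item All non-simple blocks have the same Coxeter number $n$. It is the least $j\geq1$ such that $F_j(a,z)\in\Pj$.
\item The element $\delta$ is central, its annihilator is $\Pj$, and
$$G_0(\C)\cong r(\C)/(\delta),\qquad(1+a-z)F_n(a,z)=0.$$
\end{enumerate}
Statement {\rm(2)} is false for an exceptional category.
\end{theo}

\begin{proof}
Suppose that the second alternative of Theorem \ref{piv} holds for $\widetilde\C$. Applying $U$ gives $\xi\ot E=0$, so $\one$ is not a summand of $E\ot E^*$. Moreover, the middle terms of the almost split triangles ending with the summands of $E$ add up to a sum of three invertible objects. These summands are conjugate under $\Phi$, so there are either one or three of them. If there is one, it has three invertible neighbours, and each of these has a single neighbour, as $\one$ does. If there are three, then $\one$ has three neighbours, each with a single neighbour. In both cases the tree class is $D_4$, so $\C$ is exceptional. Thus, under our hypothesis, the stable category of $\widetilde\C$ has no non-zero negligible object.

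(1) Let $X$ be a summand of $U\widetilde X$, with $\widetilde X$ indecomposable. By Lemma \ref{dim}, $\xi\ot U\widetilde X$ is a direct sum of connecting maps of almost split triangles. By the Krull--Schmidt theorem for morphisms, its summand $\xi\ot X$ is such a map. The same holds for $X\ot\xi$. Splitting off the projective summands of $L\ot X$ and $X\ot L$ gives (1).

(2) By (1) and (\ref{tau}), $X^{**}\cong X$ for all $X\in\T$. Formula (\ref{mult}) now gives $[X\ot Y^*:\one]=[X:Y]$ for indecomposable $X$ and $Y$. This is the defining property of a fusion ring. For an exceptional category it fails when $X=Y$ is a summand of $E\neq0$.

(3) Apply Lemma \ref{M} to $\widetilde\C$, and then apply $U$. We obtain $n$ such that $F_n(a,z)=0$ in $r_{st}(\C)$, while $F_j(a,z)$ is the class of a non-zero object for $1\le j<n$. Let $X$ be a non-projective indecomposable in a block with Coxeter number $h$. By (1) and (K), $F_j(a,z)[X]$ vanishes in $r_{st}(\C)$ for the first time at $j=h$. By (2), a tensor product of non-zero objects of $\T$ is non-zero. Hence $h=n$.

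(4) By (1), $\delta[X]=[X]\delta$ is the class of the almost split sequence ending with $X$ if $X$ is a non-projective indecomposable. Both products are zero if $X$ is projective. The classes of the almost split sequences form a basis of the kernel of $r(\C)\to G_0(\C)$ \cite[Section VI.4]{ARS}. Together with (3), this gives all the assertions.
\end{proof}

\begin{rem}
A non-simple block with $s$ simple objects and Coxeter number $h$ has $sh$ indecomposables \cite{BLR}. So in Theorem \ref{main} the rank of $r(\C)$ is $ns+s_0$, where $s$ and $s_0$ are the numbers of non-projective and projective simple objects of $\C$.
\end{rem}

For Hopf algebras, the integer $n$ can be read off from the antipode.

\begin{prop}\label{hopf}
Let $H$ be a finite dimensional non-semisimple Hopf algebra of finite representation type. Write $S^2(\Lambda)=c\Lambda$ for a non-zero left integral $\Lambda$.
\begin{enumerate}
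\item The category $H$-$\md$ is not exceptional if $c\neq-1$, in particular if $\dim H$ is odd. It is also not exceptional if some prime divides the dimensions of all projective $H$-modules.
\item If $H$-$\md$ is not exceptional, then $n$ is the order of $c$.
\end{enumerate}
\end{prop}

\begin{proof}
Here $\widetilde\C$ is the module category of $H\rtimes\langle\sigma\rangle$, where the pivot $\sigma$ acts by $S^2$. The left integral $\sum_i\sigma^i\Lambda$ is an eigenvector for right multiplication by $\sigma$, with eigenvalue $c^{-1}$. Hence $q=c^{\pm1}$ in $\widetilde\C$.

(1) If $H$-$\md$ is exceptional, then $\widetilde\C$ satisfies the second alternative of Theorem \ref{piv}, since the first implies Theorem \ref{main}(2). So $c=-1$. Now $c$ is the value of a character on a group-like element \cite{Ra}, whose order divides $\dim H$ by the Nichols--Zoeller theorem. Thus $\dim H$ is even.

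Suppose also that a prime $p$ divides the dimensions of all projective modules, and compute dimensions modulo $p$ in $\widetilde\C$. We have $\dim L\equiv1$ and $\dim E\equiv2$. Each neighbour $X$ of $E$ is invertible, and $E\ot X$ is a $\tau$-translate of $E$. So $\dim X$ is a unit with $2\dim X\equiv2$, that is, $\dim X\equiv1$. The almost split triangle ending with $E$ then gives $3\equiv4$, which is absurd.

(2) Choose $\mu$ with $\mu^2=q$. Label the vertices of $\mathbb Z\Delta$ as $(t,v)$, with arrows $(t+1,v')\to(t,v)$ and $\tau(t,v)=(t+2,v)$. Then $d(t,v)=\mu^t\phi(v)$ for some function $\phi$ on $\Delta$. By (\ref{EX}), $\phi$ is an eigenvector of $\Delta$ with eigenvalue $\mu+\mu^{-1}$, and it has no zero coordinate. The eigenvalues of $\Delta$ are $2\cos(\pi m/n)$, with $m$ an exponent. Along the longest arm, including the branch vertex if there is one, the coordinates are proportional to $\sin(\pi mj/n)$ for $j=1,2,\dots$. The list of exponents shows that one of them vanishes whenever $\gcd(m,n)>1$. Hence $q=e^{\pm2\pi im/n}$ has order $n$.
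\end{proof}

We now turn to generators and relations. Recall that $\C$ has the \emph{Chevalley property} if tensor products of simple objects are semisimple. In that case the simple objects span a subring of $r(\C)$ isomorphic to $G_0(\C)$.

\begin{theo}\label{pres}
Suppose that $\Omega^2\one$ is invertible in $\C$.
\begin{enumerate}
\item Every non-simple block is Nakayama, and all these blocks have the same Loewy length $n$. The basis of indecomposables of $r(\C)$ consists of the simple projective objects and the elements $F_j(a,z)[V]$, where $1\le j\le n$ and $V$ is simple and non-projective.
\item If $\C$ also has the Chevalley property, then
$$r(\C)\cong G_0(\C)[z]/\big((1+a-z)F_n(a,z)\big),$$
where $z$ is a central variable and $a$ is a central unit of $G_0(\C)$.
\end{enumerate}
The hypothesis holds whenever $\C$ is integral and has the Chevalley property. In particular, {\rm(2)} holds for every non-semisimple Hopf algebra of finite representation type with the Chevalley property.
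\end{theo}

\begin{proof}
(1) The object $L$ is invertible in $\C$. By (\ref{tau}), $\tau$ permutes the non-projective simple objects. Hence the almost split sequences starting or ending with a simple object have middle terms of length two. So exactly one arrow of the Ext-quiver starts, and exactly one ends, at each non-projective simple object. Therefore the blocks are Nakayama.

A non-simple Nakayama block of Loewy length $\ell$ has tree class $A_{\ell-1}$ and Coxeter number $\ell$. So $\C$ is not exceptional, and $\ell=n$ by Theorem \ref{main}. Let $x_j$ be the class of the uniserial object of length $j$ with top $V$, and put $x_0=0$. Comparing Theorem \ref{main}(1) with the almost split sequences of a Nakayama algebra gives $zx_j=x_{j+1}+ax_{j-1}$ for $1\le j<n$. Hence $x_j=F_j(a,z)[V]$.

(2) No simple object $V$ is projective, since $\one$ is a summand of the semisimple object $V\ot V^*$. The element $a$ commutes with each $[V]$, because $L\ot V\cong\tau V\cong V\ot L$. So does $z=1+a-\delta$. By (1) and Theorem \ref{main}(4), the displayed quotient maps onto $r(\C)$. Both rings are free abelian groups of rank $n\cdot\mathrm{rank}\,G_0(\C)$, so the map is an isomorphism.

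The last assertion follows from \cite{YLL,Yu}; we recall the argument. Let $W$ be the second radical layer of the projective cover of $\one$. For simple $V$ and $V'$, the object $V'\ot V^*$ is semisimple, so
$$\dim\Ext^1(V,V')=\dim\Ext^1(\one,V'\ot V^*)=[W\ot V:V'].$$
The separated quiver is a union of Dynkin graphs, so $\FP W<2$. By integrality $W$ is invertible. Hence $\C$ is Nakayama and $L\cong W$.
\end{proof}

\section{\bf Stable Green algebras and Jacobson radicals}

Recall from \cite{Do} the notion of a \emph{group-like algebra}. It is an algebra with a character $\varepsilon$, a basis $\{b_i\}$ containing $b_0=1$, and an involution $*$ of the index set. The structure constants $p_{ij}^k$ are required to satisfy
$$\varepsilon(b_i)=\varepsilon(b_{i^*})\neq0,\qquad p_{ij}^k=p_{j^*i^*}^{k^*},\qquad p_{ij}^0=\delta_{i,j^*}\varepsilon(b_i).$$
Every group-like algebra is a bi-Frobenius algebra \cite{Do}.

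\begin{theo}\label{rad}
Suppose that $\C$ is not exceptional.
\begin{enumerate}
\item The algebra $\mathbb C\ot r_{st}(\C)$ is semisimple and group-like, and hence bi-Frobenius.
\item The Jacobson radical $J$ of $r(\C)$ satisfies $\Pj\cap(\delta)\subseteq J\subseteq\Pj$. If $\C$ has the Chevalley property, then $J=\Pj\cap(\delta)$, which is the kernel of the Cartan map $\Pj\to G_0(\C)$.
\item In the situation of Theorem \ref{pres}(2),
$$J=\{F_n(a,z)x\mid x\in G_0(\C),\ (1+a+\cdots+a^{n-1})x=0\}.$$
\end{enumerate}
\end{theo}

\begin{proof}
(1) The complexification of a fusion ring is semisimple \cite[Proposition 3.1.8]{EGNO}. Let $\varepsilon$ be the Frobenius--Perron dimension of the fusion ring $r_{st}(\C)$, and put $b_X=\varepsilon(X)[X]$. Then $\varepsilon(b_X)=\varepsilon(X)^2=\varepsilon(b_{X^*})>0$. Duality is an anti-automorphism, which gives the second axiom. The third follows from $[X\ot Y^*:\one]=[X:Y]$.

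(2) The Jacobson radical of a ring that is free of finite rank over $\mathbb Z$ is nilpotent. So $J\subseteq\Pj$ by (1). The ideal $\Pj\cap(\delta)$ has square zero, since $\delta\Pj=0$. Under the Chevalley property, $G_0(\C)=r(\C)/(\delta)$ is also a fusion ring, so $J\subseteq(\delta)$.

(3) Here $\Pj=F_n(a,z)G_0(\C)$, and the Cartan map sends $F_n(a,z)x$ to $F_n(a,1+a)x$.
\end{proof}

\begin{rem}
In \cite[Theorem 5.4]{WLZ1} it is stated that $J$ is generated by $F_n(a,z)\theta$, where $\theta=(1-a)(1+a^n+\cdots+a^{l-n})$ and $l$ is the order of $a$. The rank count given there proves this after tensoring with $\mathbb Q$, but over $\mathbb Z$ the ideal can be smaller than $J$. Take the group $\mathbb Z_3\rtimes\mathbb Z_4$, with $g$ its central involution and $\chi$ a linear character of order $4$. Then $n=2$ and $l=4$. For a two-dimensional simple module $V$, put $x=(1-a)[V]$. Then $(1+a)x=0$, while $\theta G_0(H)$ is spanned by $\theta$ and $2x$. So $zx$ lies in $J$ but not in the ideal generated by $z\theta$.
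\end{rem}

\section{\bf Green rings beyond the Nakayama case}

In this section we show that the hypothesis of Theorem \ref{pres} cannot be dropped, even under the Chevalley property. We claim no novelty for the construction; Nichols algebras in categories of this kind are studied in \cite{CL,Li}.

\begin{exa}
Let $n\geq4$, and let $\mathcal B$ be the braided fusion category $SU(2)_{n-2}$. Its generator satisfies $V_1\ot V_1\cong\one\oplus V_2$, and the braiding acts on $V_2$ by a root of unity $\zeta$. Choose a pointed braided fusion category $\mathcal B'$ generated by an object $\chi$ with self-braiding $-\zeta^{-1}$. Put $V=V_1\boxtimes\chi$.

The braiding acts by $-1$ on $V_2\boxtimes\chi^2\subset V\ot V$. So this subobject is primitive in the tensor algebra of $V$, and the quotient $B$ by the ideal it generates is a braided Hopf algebra. The two Temperley--Lieb idempotents on $V_1^{\ot3}$ satisfy $e_1e_2e_1=(2\cos\frac\pi n)^{-2}e_1$. This scalar is not $1$, so their images meet in zero. Hence $B$ vanishes in degree three, and
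$$B=\one\oplus V\oplus\chi^2.$$

Let $\mathcal F$ be $\mathcal B$, or the fusion category of modules over an \'etale algebra in $\mathcal B$. By \cite{KO}, the fusion graph $\Delta$ of $V_1$ on $\mathcal F$ can be $A_{n-1}$, or any of $D_{2m}$, $E_6$, $E_8$ with Coxeter number $n$. The functor $\mathcal B\to\mathcal F$ is central. Hence the $B$-modules in $\mathcal F\boxtimes\mathcal B'$ form a finite tensor category $\C$ with the Chevalley property.

The projective cover of a simple object $X$ has radical layers $X$, $V\ot X$ and $\chi^2\ot X$. Every non-projective indecomposable is a module over $B/\chi^2$. This quotient has radical square zero, and its separated quiver is a union of copies of $\Delta$. So $\C$ has finite representation type and tree class $\Delta$. It is not Nakayama, because $V\ot V$ is not simple. For $\mathcal F=\mathcal B$, the object $L$ is indecomposable of length two, so $a$ does not even lie in the subring $G_0(\C)$.

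The category $\C$ is not exceptional. Indeed, up to invertible objects of $\T$, the object $E$ is the heart $V$ of the projective cover of $\one$, and $\one$ is a summand of $V\ot V^*$. So Theorems \ref{main} and \ref{rad} apply to $\C$.
\end{exa}

Characteristic zero is also necessary. For the cyclic group of order $p^2$ in characteristic $p$, the Jordan block $X$ of size $p$ is not projective. It satisfies $X\ot X^*\cong X^{\oplus p}$, so Theorem \ref{main}(2) fails.

The categories in the example are not integral, and we do not know whether $\Omega^2\one$ is invertible for every non-semisimple Hopf algebra of finite representation type. Nor do we know whether an exceptional category exists. By Proposition \ref{hopf}, an exceptional Hopf algebra would have $S^2(\Lambda)=-\Lambda$, and the dimensions of its projective modules would have no common prime factor.

\end{document}
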